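# The Master Field for All Planar Diagrams and the Topological Expansion of Matrix Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The master field for all planar diagrams of the quartic Hermitian matrix field theory is constructed as an explicit norm-convergent series in the Boltzmannian Fock space. For small 't Hooft coupling it is proved to give the large $N$ limit of the functional integral itself, beyond perturbation theory. The topological expansion of the invariant correlation functions is established to all orders, with a factorial bound on the remainder. The results are uniform in the volume and hold on a lattice of any dimension. In dimension $D\le2$ they hold with the ultraviolet cutoff removed.

## 1 Introduction

The perturbation series of a matrix field theory is arranged by genus, and only planar diagrams survive as $N\to\infty$ [1]. Witten [2] proposed to describe the limit by a master field. In the language of free probability [3, 4] this is an operator $\Phi$ such that

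$$\lim_{N\to\infty}\langle \operatorname{tr} M(f_1)\cdots M(f_n)\rangle=\langle0|\Phi(f_1)\cdots\Phi(f_n)|0\rangle, \tag{1.1}$$

where $\operatorname{tr}=N^{-1}\operatorname{Tr}$ and the $f_i$ are test functions. One wants to construct $\Phi$ without knowing the correlation functions in advance.

Accardi, Aref'eva and Volovich [5] did this for the subclass of rainbow diagrams of the regularized theory, using the Boltzmannian Fock space. Aref'eva and Volovich [6] then obtained all planar diagrams from a Yang–Feldman equation in that space. Both results are identities in each order of perturbation theory. Master fields based on stochastic quantization [7] were proposed by Greensite and Halpern [8] and by Douglas [9]. It has long been known that planar series can converge [10]. More recently Chandra, Hairer and Peev [11] solved the renormalized stochastic equation with free noise on the three-dimensional torus, locally in time. These works concern perturbation theory or the theory at $N=\infty$. They do not control the functional integral on the left of (1.1).

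Such control is available in other settings. For a fixed finite number of matrices one has the topological expansion [12] and constructions of the limit by free diffusion and transport [13]. There are also results for lattice gauge theory at strong coupling [14], for the solvable Yang–Mills theory on the plane [15], and for vector field theories [16]. We know of no proof of (1.1) for a scalar matrix field theory that requires ultraviolet renormalization. In such a theory the number of matrices is infinite, and the divergent counterterm destroys the convexity of the action.

The purpose of this paper is to prove (1.1) for the quartic theory at small coupling, including the continuum theory on $\mathbb R^2$. The master field will be a stationary solution of

$$\Phi=\phi-g\,(\partial_t+1-\Delta)^{-1}:\!\Phi^3\!:, \tag{1.2}$$

where $\phi$ is a free Boltzmannian field. We also obtain all corrections to (1.1):

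$$\Big|\langle \operatorname{tr} M(f_1)\cdots M(f_n)\rangle-\sum_{\gamma<\Gamma}N^{-2\gamma}G_\gamma\Big|\le C\,(2\Gamma)!\,\Big(\frac{32n}{N}\Big)^{2\Gamma}. \tag{1.3}$$

Here $G_\gamma$ is the convergent sum of all diagrams of genus $\gamma$, and $G_0$ is the right hand side of (1.1). The constant $C$ is independent of $N$, of $\Gamma$, of the volume and, for $D\le2$, of the cutoff.

The method is to truncate the stochastic perturbation series at an order proportional to $N$. The truncated series is bounded in operator norm by comparison with one Gaussian matrix. An energy inequality, which needs no operator norm bound on the true field, then shows that the error is exponentially small in $N$.

Several tools are borrowed. The subtraction of the linear solution is that of Da Prato and Debussche [17], and weighted energy estimates come from [18]. The comparison of Wick sums follows an idea of [19]. The kernel estimate of Sect. 2.2 is a stationary, momentum space relative of the Fock space estimates of [11].

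In Sect. 2 we bound the diagrams and sum them at fixed genus. Sect. 3 contains the construction of the master field. In Sect. 4 we estimate the non-perturbative remainder and arrive at the theorem.

## 2 Planar Diagrams

### 2.1 The model and its trees

We set the mass equal to one. Let $\Lambda=(a\mathbb Z/L\mathbb Z)^D$, with $0<a\le1\le L$ and $L/a$ an integer. Write $\int dx=a^D\sum_x$ and $\int dp=L^{-D}\sum_p$. The lattice operator $B=1-\Delta$ has the symbol

$$\langle p\rangle^2=1+\sum_\mu \frac4{a^2}\sin^2\frac{ap_\mu}2 .$$

Put $c=\int\langle p\rangle^{-2}dp$. The field $M(x)$ is a Hermitian $N\times N$ matrix, and $\langle\cdot\rangle$ is the average in the probability measure $\mu\propto e^{-S}dM$, where

$$S=N^2\int dx\Big[\frac12\operatorname{tr}MBM+\frac g4\Big(\operatorname{tr}M^4-4c\operatorname{tr}M^2-2c(\operatorname{tr}M)^2\Big)\Big],\qquad g\ge0. \tag{2.1}$$

This is the action of [5], with $M$ rescaled by $\sqrt N$ and the interaction Wick ordered.

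Fix real functions $f_1,\dots,f_n\in C_c^\infty(\mathbb R^D)$. Put $M(f)=a^D\sum_{x\in a\mathbb Z^D}f(x)M(x)$, with $M$ extended periodically. The observable $\mathcal O(M)$ is a product of $s$ normalized traces of words in $M(f_1),\dots,M(f_n)$, each of these matrices being used once.

Constants $\kappa$ depend only on $D$. Constants $C$ may also depend on $n$, on the $f_i$ and on the number $b$ introduced in (2.6).

Choose a basis $E_\alpha$ of Hermitian matrices with $\operatorname{Tr}E_\alpha E_\beta=\delta_{\alpha\beta}/N$. Then

$$\sum_\alpha (E_\alpha)_{ij}(E_\alpha)_{kl}=\frac1N\delta_{il}\delta_{jk},\qquad \sum_\alpha E_\alpha hE_\alpha=\operatorname{tr}h . \tag{2.2}$$

Let $\xi=\sum\xi^\alpha E_\alpha$, with independent white noises $\xi^\alpha$ on $\mathbb R\times\Lambda$. The Langevin equation

$$(\partial_t+B)M=-gF(M)+\sqrt2\,\xi,\qquad F(M)=M^3-c\,(2M+\operatorname{tr}M), \tag{2.3}$$

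is a finite-dimensional gradient diffusion in a confining potential. It does not explode and it preserves $\mu$. Let $Z=\sum z^\alpha E_\alpha$ be its stationary solution for $g=0$.

A *tree* is either a leaf $\bullet$ or a vertex $[T_1,T_2,T_3]$ carrying three ordered trees. We write $|T|$ for the number of vertices, leaves not counted. A *forest* $\mathbf T=(T_1,\dots,T_r)$ consists of $r\le3$ trees. If it has $j$ vertices, it has $\ell=2j+r$ leaves. Two leaves are *siblings* if they are attached to the same vertex, or if both are one-leaf trees of the same forest.

Define recursively

$$M_\bullet=Z,\qquad M_{\mathbf T}=\;:\!M_{T_1}\cdots M_{T_r}\!:,\qquad M_{[\mathbf T]}(t)=\int_{-\infty}^te^{-(t-t')B}M_{\mathbf T}(t')\,dt',$$

where $r=3$ in the last formula. The colons denote Wick ordering of those factors that are leaves. For example, $:\!ZZ\!:\,=Z^2-c$, and $:\!ZM_TZ\!:\,=ZM_TZ-c\operatorname{tr}M_T$ for $T\ne\bullet$.

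For the truncated series $\tilde M=\sum_{|T|\le J}(-g)^{|T|}M_T$ these subtractions add up to the counterterm in (2.3). Thus $F(\tilde M)=\sum(-g)^jM_{\mathbf T}$, summed over forests with $r=3$ and all $|T_i|\le J$. It follows that

$$(\partial_t+B)(\tilde M-Z)=-gF(\tilde M)+\eta,\qquad \eta=g\sum_{r=3,\ |T_i|\le J,\ j\ge J}(-g)^jM_{\mathbf T}. \tag{2.4}$$

### 2.2 A bound on the diagrams

Write $k=(\omega,p)$ and $dk=dp\,d\omega/2\pi$, and put

$$R(k)=\frac1{i\omega+\langle p\rangle^2},\qquad \zeta(k)=\sqrt2\,R(k).$$

The covariance of $z^\alpha$ has the Fourier transform $\zeta(k)\zeta(-k)$, and $\int|\zeta|^2d\omega/2\pi=\langle p\rangle^{-2}$.

For a kernel $K(k_1,\dots,k_m)$ with total spatial momentum $p$, let $\|K\|_\pm=\|\langle p\rangle^{\pm1/4}K\|_{L^2}$. A *contraction* $K\frown K'$ is obtained from $K\otimes K'$ by pairing some variables of $K$ with variables of $K'$, setting paired variables opposite, and integrating over them.

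The Cauchy–Schwarz inequality and the inequality $\langle p'\rangle\le\sqrt2\langle p\rangle\langle p+p'\rangle$ give

$$\|K\frown K'\|_{L^2}\le\|K\|_{L^2}\|K'\|_{L^2},\qquad \|K\frown K'\|_-\le2\|K\|_+\|K'\|_-,\qquad \|RK\|_+\le\|K\|_- . \tag{2.5}$$

In the last bound $R$ is evaluated at the total momentum, and we used $|R|\le\langle p\rangle^{-2}$.

Fix $b\ge1$ such that

$$\|\zeta^{\otimes r}\|_-\le b^r,\qquad r=1,2,3. \tag{2.6}$$

In any dimension one can take $b=a^{-D/2}$, since $\|\zeta\|_{L^2}^2=c\le a^{-D}$.

For $D\le2$ we take $b$ independent of both $a$ and $L$. To see that this is possible, note that $\|\zeta^{\otimes r}\|_-^2$ is the integral of $\langle p\rangle^{-1/2}$ against the $r$-fold convolution of $\langle p\rangle^{-2}$. By the Hölder and Young inequalities,

$$\|\zeta^{\otimes r}\|_-^2\le\|\langle p\rangle^{-1/2}\|_{L^5}\,\|\langle p\rangle^{-2}\|_{L^v}^r,\qquad \frac1v=1-\frac1{5r}. \tag{2.7}$$

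Both norms are bounded uniformly, because $v>1$ and $\langle p\rangle^2\ge1+4|p|^2/\pi^2$ in the Brillouin zone.

Call a partial pairing $\pi$ of the leaves of $\mathbf T$ *admissible* if it joins no siblings. Assign the factor $\zeta(k_i)$ to the $i$-th leaf. Assign the factor $R(k_v)$ to each vertex $v$, where $k_v$ is the total momentum of the leaves descending from $v$. Multiply these factors and contract the pairs of $\pi$. The result is a kernel $K_{\mathbf T,\pi}$ in the unpaired variables. We claim that

$$\|K_{\mathbf T,\pi}\|_-\le2^jb^\ell\le(2b)^\ell . \tag{2.8}$$

The proof is by induction on $j$. The one-leaf trees of $\mathbf T$ are not paired with one another, so together they give a tensor power of $\zeta$, bounded by (2.6). Any other tree $T_i=[\mathbf T_i]$ gives the kernel $RK_{\mathbf T_i,\pi_i}$, where $\pi_i$ consists of the pairs inside $T_i$. By (2.5) and the induction hypothesis, its $\|\cdot\|_+$ norm is at most $2^{|T_i|-1}b^{2|T_i|+1}$. Attach these kernels one at a time, contracting the remaining pairs of $\pi$. By (2.5) each step costs a factor 2, which gives (2.8). The argument also applies to the absolute values of the factors, so all integrals converge absolutely.

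Now separate the matrix indices:

$$M_{\mathbf T}=\sum_{\alpha_1,\dots,\alpha_\ell}E_{\alpha_1}\cdots E_{\alpha_\ell}\,z^\alpha_{\mathbf T}.$$

Here $z_{\mathbf T}^\alpha$ is the real scalar field obtained by placing $z^{\alpha_i}$ on the $i$-th leaf and Wick ordering siblings. Let $z_{\mathbf T}^\alpha(\theta)$ be this field at a fixed time, smeared with a real function $\theta$. Put

$$|\theta|_*=\sup_p\langle p\rangle^{1/4}|\hat\theta(p)| .$$

Summation by parts shows that $|f_i|_*$ is bounded uniformly in $a$ and $L$.

For any collection of forests with $\ell$ leaves in total, the Wick theorem gives

$$\mathbb E\prod_i z^{\alpha^{(i)}}_{\mathbf T_i}(\theta_i)=\sum_\Pi\delta_\Pi(\alpha)\,\mathcal A(\Pi),\qquad |\mathcal A(\Pi)|\le(2b)^{\ell}\prod_i|\theta_i|_* . \tag{2.9}$$

The sum runs over complete pairings of the leaves that join no siblings, and $\delta_\Pi$ equates paired indices. The amplitude $\mathcal A(\Pi)$ is the complete contraction of the kernels $\hat\theta_iK_{\mathbf T_i,\pi_i}$, where $\pi_i$ is the part of $\Pi$ inside $\mathbf T_i$. Its bound follows from (2.8) and the first inequality in (2.5). The amplitude does not depend on $N$, and its bound does not depend on the genus.

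### 2.3 Summation at fixed genus

Insert the formal series $\sum_T(-g)^{|T|}M_T$ in $\mathcal O$ and apply (2.9). A pairing $\Pi$ glues the $s$ traces, viewed as polygons, into a closed orientable surface of Euler characteristic $\chi$. By (2.2), the sum over $\alpha$ gives $N^{-2\gamma(\Pi)}$, where $\gamma(\Pi)=s-\chi/2$ is a non-negative integer. It is zero exactly when each trace is paired within itself without crossings. We obtain the formal series $\sum_\gamma N^{-2\gamma}G_\gamma$, with

$$G_\gamma=\sum_{T_1,\dots,T_n}(-g)^{j}\sum_{\gamma(\Pi)=\gamma}\mathcal A(\Pi),\qquad j=\sum_i|T_i| . \tag{2.10}$$

This is the usual Feynman expansion [7, 20]. We recall the reason. Let $\mathcal L_0+g\mathcal L_1$ be the generator of (2.3). The tree series is stationary and solves (2.3) order by order. By Itô's formula, its expectation $\sum g^j\lambda_j$ satisfies $\lambda_j(\mathcal L_0P)=-\lambda_{j-1}(\mathcal L_1P)$ for all polynomials $P$, with $\lambda_{-1}=0$ and $\lambda_j(1)=\delta_{j0}$. The Feynman expansion of $\mu$ satisfies the same equations. They have only one solution, since the Hermite expansion writes every polynomial as a constant plus some $\mathcal L_0P$. This holds for every $N$. Hence, for a single trace, $G_\gamma$ is the sum of all Feynman diagrams of genus $\gamma$.

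To sum (2.10), let $X=\sum x_\alpha E_\alpha$ with independent standard Gaussians $x_\alpha$. We use the standard estimate

$$(\mathbb E\|X\|^u)^{1/u}\le c_0\big(1+\sqrt{u/N}\big),\qquad u\ge1, \tag{2.11}$$

where $\|\cdot\|$ is the operator norm and $c_0\ge1$ is an absolute constant. It follows from the boundedness of $\mathbb E\|X\|$ and Gaussian concentration [21]. From now on we put

$$\rho=30\,c_0b\qquad\text{and assume}\qquad 0\le g\rho^2\le\varepsilon_D . \tag{2.12}$$

The number $\varepsilon_D\le1/(7e)$ depends only on $D$ and will be fixed in Sect. 4.2.

The generating function of trees solves $t=1+xt^3$ and equals $3/2$ at $x=4/27$. Thus for every $r\ge1$ there are at most $2^r7^j$ ordered $r$-tuples of trees with $j$ vertices, and

$$\sum_{r\text{-tuples with }j\text{ vertices}}g^j\rho^{2j+r}\le(2\rho)^re^{-j}. \tag{2.13}$$

Fix $T_1,\dots,T_n$, with $\ell=2j+n$ leaves. The sum of $N^{-2\gamma(\Pi)}$ over *all* pairings is the expectation of a product of normalized traces of powers of $X$. It is therefore at most $\mathbb E\|X\|^\ell$. Taking matrices of size $\ell$ gives $\sum_\Pi\ell^{-2\gamma(\Pi)}\le(2c_0)^\ell$.

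Let $G_{\gamma,j}$ be the sum of the absolute values of the terms of order $j$ in (2.10). From (2.9) and (2.13),

$$\sum_\gamma\ell^{-2\gamma}G_{\gamma,j}\le Ce^{-j},\qquad \ell=2j+n. \tag{2.14}$$

Since $\ell^{2\gamma}\le4^{2\gamma}(2\gamma)!\,e^{\ell/4}$, we also have

$$\sum_je^{-j}\ell^{2\gamma}\le C\,4^{2\gamma}(2\gamma)! . \tag{2.15}$$

So every series (2.10) converges absolutely, and $|G_\gamma|\le C\,16^\gamma(2\gamma)!$.

We next remove the cutoffs in $G_\gamma$. For $D\le2$ the kernels and amplitudes can be defined directly on $\mathbb R^D$, with $\langle p\rangle^2=1+|p|^2$ and $dp=d^Dp/(2\pi)^D$. They obey the same bounds. Denote the resulting sums by $G_\gamma^\infty$. Then

$$G_\gamma\to G^\infty_\gamma\qquad\text{as } a\to0,\ L\to\infty. \tag{2.16}$$

By (2.14) it is enough to check this for one amplitude. The amplitude is an integral over one momentum $k_e$ for each pair $e\in\Pi$.

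The region where some $|p_e|>P$ is estimated by replacing one $\zeta$ by $\zeta1_{|p|>P}$ in the proof of (2.8). By the proof of (2.7), its contribution tends to zero as $P\to\infty$, uniformly in $a$ and $L$.

In the remaining region the integrand is continuous, converges locally uniformly, and is bounded by a multiple of $\prod_e(1+\omega_e^2)^{-1}$. The Riemann sums therefore converge, which proves (2.16). This last argument also gives the limit $L\to\infty$ at fixed $a$ in any dimension.

## 3 The Master Field for Planar Diagrams

This section applies to a finite or infinite lattice of any dimension, and to $\mathbb R^D$ with $D\le2$.

### 3.1 Free Field Theory

Consider the Boltzmannian Fock space $\bigoplus_{m\ge0}L^2(dk)^{\otimes m}$, with

$$A(k)A^+(k')=\delta(k-k'),\qquad A(k)|0\rangle=0 .$$

To a kernel in $m$ variables we assign the normally ordered operator

$$W(K)=\sum_{i=0}^m\int K(k_1,\dots,k_m)\,A^+(k_1)\cdots A^+(k_i)\,A(-k_{i+1})\cdots A(-k_m)\,dk_1\cdots dk_m .$$

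The free field is $\phi(t,x)=W(e^{i(\omega t+px)}\zeta)$. At a fixed $t$ it has the covariance $B^{-1}$, like the free master field of [5].

We need two known facts [22]:

$$\|W(K)\|\le(m+1)\|K\|_{L^2},\qquad W(K)W(K')=\sum_{i\ge0}W(K\frown_iK'). \tag{3.1}$$

Here $\frown_i$ joins the last $i$ variables of $K$ to the first $i$ variables of $K'$ by nested arcs. The inequality holds because each of the $m+1$ terms of $W(K)$ is a Hilbert–Schmidt operator tensored with the identity. The product formula is the Boltzmannian Wick theorem. It implies that $\langle0|W(K_1)\cdots W(K_n)|0\rangle$ is the sum of all non-crossing complete contractions with no pair inside a single $K_i$.

### 3.2 Interacting Theory

Place the leaves of a forest on a line. Call a partial pairing a *rainbow pairing* if its arcs do not cross and no unpaired leaf lies under an arc. Such a pairing is determined by the right endpoints of its arcs, so there are at most $2^\ell$ of them. Define

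$$\Phi_{\mathbf T}(t,x)=\sum_{\pi\text{ admissible, rainbow}}W\big(e^{i(\omega t+px)}K_{\mathbf T,\pi}\big),$$

where $(\omega,p)$ is the total momentum. The master field and its renormalized cube are

$$\Phi=\sum_T(-g)^{|T|}\Phi_T,\qquad :\!\Phi^3\!:\;=\sum_{\mathbf T:\ r=3}(-g)^j\Phi_{\mathbf T}. \tag{3.2}$$

Only the free propagator enters this definition.

By (2.8) and (3.1),

$$\|\Phi_{\mathbf T}(t,f)\|\le(\ell+1)2^\ell(2b)^\ell|f|_*\le\rho^\ell|f|_* .$$

By (2.13), both series (3.2) converge in operator norm after smearing in $x$, and $\|\Phi(t,f)\|\le4\rho|f|_*$. Taking the adjoint reflects the trees and the pairings, so $\Phi(t,f)$ is self-adjoint for real $f$. We write $\Phi(f)=\Phi(0,f)$.

Since $K_{[\mathbf T],\pi}=RK_{\mathbf T,\pi}$, the field (3.2) satisfies (1.2). On a lattice, moreover,

$$:\!\Phi^3\!:\;=\Phi^3-2c\,\Phi .$$

Indeed, by (3.1) the product $\Phi_{T_1}\Phi_{T_2}\Phi_{T_3}$ differs from $\Phi_{(T_1,T_2,T_3)}$ only by the rainbow pairings that join two one-leaf trees. Joining $T_1$ to $T_2$ gives $c\Phi_{T_3}$, and joining $T_2$ to $T_3$ gives $c\Phi_{T_1}$. Joining $T_1$ to $T_3$ is impossible, because $T_2$ has an odd number of leaves.

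Finally, consider a non-crossing complete pairing of the leaves of $T_1,\dots,T_n$. It restricts to a rainbow pairing on each tree, and its other pairs form a non-crossing contraction between different trees. This decomposition is a bijection. Comparing with (2.10), we find for $\mathcal O=\operatorname{tr}M(f_1)\cdots M(f_n)$ that

$$G_0=\langle0|\Phi(f_1)\cdots\Phi(f_n)|0\rangle . \tag{3.3}$$

For several traces $G_0$ is the product of such expressions. On $\mathbb R^D$ the same formula gives $G_0^\infty$, which is Euclidean invariant because the amplitudes are.

## 4 The Large $N$ Limit

We return to the finite lattice and to finite $N$. We choose

$$q=8n,\qquad J=\lfloor N/q\rfloor ,$$

and compare the solution of (2.3) with the series $\tilde M$ truncated at order $J$. All forests occurring in $\tilde M$, in its square and in $\eta$ have $\ell\le6J+3$ leaves.

### 4.1 Comparison with one matrix

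Take such a forest, a function $\theta$ with $|\theta|_*\le1$, and an integer $0\le i\le\ell$. Consider

$$V=\sum_\alpha(E_{\alpha_1}\cdots E_{\alpha_i})\otimes(E_{\alpha_{i+1}}\cdots E_{\alpha_\ell})^{\mathsf t}\;z_{\mathbf T}^\alpha(\theta).$$

This operator acts on a Hilbert–Schmidt matrix by inserting it after the $i$-th letter of the word. For $i=\ell$ its norm is $\|M_{\mathbf T}(\theta)\|$.

For even $u$, expand $\mathbb E\operatorname{Tr}(VV^*)^{u/2}$ by (2.9). By (2.2), the sum over $\alpha$ gives each pairing a weight that is a power of $N$, and in particular is positive. We may therefore replace each amplitude by its bound $(2b)^{\ell u}$ and extend the sum to all pairings. What remains is the Wick expansion of $\mathbb E\operatorname{Tr}\big(X^i\otimes(X^{\ell-i})^{\mathsf t}\big)^u$. Hence

$$\mathbb E\|V\|^u\le N^2(2b)^{\ell u}\,\mathbb E\|X\|^{\ell u}. \tag{4.1}$$

Suppose $N\ge q$, so that $\ell q\le9N$. Let $u$ be the least even integer not smaller than $\max(q,N/\ell)$. Then $N\le\ell u\le18N$. Since $2e(1+\sqrt{18})<30$, the bounds (4.1) and (2.11) give

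$$\mathbb E(\rho^{-\ell}\|V\|)^u\le N^2e^{-N}.$$

The variable $Y=(\rho^{-\ell}\|V\|-1)_+$ satisfies $Y^q\le(\rho^{-\ell}\|V\|)^u$. Thus

$$\|V\|\le\rho^\ell(1+Y),\qquad \mathbb EY^q\le Ce^{-N/2}. \tag{4.2}$$

If $N<q$, then $\ell\le3$, and (4.2) follows from (4.1) with $u=q$ after enlarging $C$.

The derivative of $F$ at $\tilde M(t,x)$ is the operator

$$Uh=(\tilde M^2-c)h+h(\tilde M^2-c)+(\tilde Mh\tilde M-c\operatorname{tr}h).$$

By (2.2), each of the three terms is a sum over forests with $r=2$ of operators of the type just considered. Put

$$V_3=B^{-1/8}\tilde M,\qquad V_2=B^{-1/8}U,\qquad V_1=B^{-1/8}\eta ,$$

where $B$ acts on the variable $x$. Evaluating these fields at a point amounts to smearing with a function $\theta$ for which $|\theta|_*=1$.

Sum (4.2) over forests, using (2.13) and Minkowski's inequality. At every $(t,x)$ we obtain

$$\|V_3\|\le4\rho(1+Y_3),\qquad \|V_2\|\le20\rho^2(1+Y_2), \tag{4.3}$$

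with non-negative $Y_2$ and $Y_3$, and

$$\mathbb EY_2^q+\mathbb EY_3^q\le Ce^{-N/2},\qquad \mathbb E\|V_1\|^q\le Ce^{-qJ}\le C'e^{-N},\qquad \mathbb E\|\tilde M(t,f_i)\|^q\le C. \tag{4.4}$$

### 4.2 The non-perturbative remainder

Start (2.3) at time $-t_0$ from a field of law $\mu$, independent of the noise. Then $M(0)$ also has law $\mu$. By (2.4), the difference $h=M-\tilde M$ is differentiable in time and satisfies

$$(\partial_t+B)h+gh^3=-g\big(\tilde Mh^2+h\tilde Mh+h^2\tilde M\big)-gUh-\eta . \tag{4.5}$$

**The energy inequality.** Distances are measured in the $\ell^1$ norm. Put $\delta=1/(4D)$ and $w(x)=e^{-\delta\operatorname{dist}(x,0)}$, so that $\int w\,dx\le\kappa$. Write $|h|_u=(\operatorname{tr}|h|^u)^{1/u}$. For scalar functions let $\|\cdot\|_u$ be the norm of $L^u(w\,dx)$. Define

$$\mathcal E=\int w\Big(|h|_2^2+\sum_\mu|\nabla_\mu h|_2^2\Big)dx,\qquad \mathcal Q=\int w\,|h|_4^4\,dx .$$

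We have $\nabla_\mu(wh)=w\nabla_\mu h+(\nabla_\mu w)\,h(\cdot+ae_\mu)$ and $|\nabla_\mu w|\le2\delta w$. Summation by parts therefore gives

$$\int w\operatorname{tr}hBh\,dx\ge(1-2\delta\sqrt D)\,\mathcal E\ge\tfrac12\mathcal E .$$

Multiply (4.5) by $wh$, take the trace and integrate. This yields

$$\frac12\frac d{dt}\int w|h|_2^2\,dx+\frac12\mathcal E+g\mathcal Q\le3g|I_3|+g|I_2|+|I_1|, \tag{4.6}$$

where $I_d=\int w\,(B^{1/8}V_d)[h]\,dx$ and

$$V_3[h]=\operatorname{tr}V_3h^3,\qquad V_2[h]=\operatorname{tr}h(V_2h),\qquad V_1[h]=\operatorname{tr}V_1h .$$

**Fractional integration by parts.** We move the self-adjoint operator $B^{1/8}$ onto the other factors of $I_d$. Write $\psi_y=\psi(\cdot+y)$. The semigroup formula for fractional powers reads

$$B^{1/8}\psi=\psi+\int\nu(dy)\,(\psi-\psi_y),\qquad \nu(dy)=\mathrm{const}\int_0^\infty e^{-\tau}\tau^{-9/8}\,\mathbb P(y_\tau\in dy)\,d\tau\quad(y\ne0), \tag{4.7}$$

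where $y_\tau$ is the random walk on $a\mathbb Z^D$ with generator $\Delta$.

Each coordinate of $y_\tau$ has variance $2\tau$. Its exponential moment of order $\lambda$ is $\exp(2\tau(\cosh\lambda a-1)/a^2)$, which is at most $e^{1.1\lambda^2\tau}$ for $|\lambda|\le1$. The Cauchy–Schwarz inequality gives $\mathbb E|y_\tau|^{1/2}e^{2\delta|y_\tau|}\le\kappa\tau^{1/4}e^{0.55\tau}$. Therefore, uniformly in $a$,

$$\int\nu(dy)\,|y|^{1/2}e^{2\delta|y|}\le\kappa . \tag{4.8}$$

Introduce the scalar functions

$$\sigma_y=|h-h_y|_2+\min(1,|y|)\,|h_y|_2,$$

$$m_1=1,\qquad m_2=|h|_2+|h_y|_2,\qquad m_3=(|h|_4+|h_y|_4)^2 .$$

We have $|w-w_y|\le\min(1,|y|)\,e^{\delta|y|}w$. Together with the Hölder inequality for traces, this gives the pointwise bound

$$\big|wV_d[h]-w_yV_d[h_y]\big|\le\kappa\,e^{\delta|y|}\,w\,\|V_d\|\,\sigma_y\,m_d . \tag{4.9}$$

Write $h-h_y$ as a sum of gradients along a shortest lattice path, or use the triangle inequality when $|y|>1$. Since $w_y\le e^{\delta|y|}w$, we find

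$$\|\sigma_y\|_2\le\kappa\min(1,|y|)\,e^{\delta|y|/2}\mathcal E^{1/2}.$$

Also $\|\sigma_y\|_4\le\kappa e^{\delta|y|/2}\mathcal Q^{1/4}$. Interpolation between these two bounds gives

$$\|\sigma_y\|_{8/3}\le\kappa|y|^{1/2}e^{\delta|y|/2}\mathcal E^{1/4}\mathcal Q^{1/8}.$$

The norms $\|m_2\|_2$, $\|m_2\|_4$ and $\|m_3\|_2$ are at most $\kappa e^{\delta|y|/2}$ times $\mathcal E^{1/2}$, $\mathcal Q^{1/4}$ and $\mathcal Q^{1/2}$, respectively.

Now insert (4.3) in (4.9) and integrate over $x$. We apply Hölder's inequality with the following exponents:

- $(2,2)$ for $\sigma_ym_3$, for $\sigma_ym_2$ and for $\|V_1\|\sigma_y$;
- $(8,\frac83,2)$ for $Y_3\sigma_ym_3$;
- $(4,2,4)$ for $Y_2\sigma_ym_2$.

The integral over $y$ is then bounded by (4.8). The first term of (4.7) is treated in the same way, with $y=0$ and with $|h|_2$ in place of $\sigma_y$. The result is

$$\begin{aligned}
|I_3|&\le\kappa\rho\,\big(\mathcal E^{1/2}\mathcal Q^{1/2}+\|Y_3\|_8\,\mathcal E^{1/4}\mathcal Q^{5/8}\big),\\
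|I_2|&\le\kappa\rho^2\big(\mathcal E+\|Y_2\|_4\,\mathcal E^{1/2}\mathcal Q^{1/4}\big),\\
|I_1|&\le\kappa\,\big\|\,\|V_1\|\,\big\|_2\,\mathcal E^{1/2}.
\end{aligned}$$

**Closing the estimate.** Put $\mathcal N=\mathcal E+g\mathcal Q$. By (2.12), the right hand side of (4.6) is at most

$$\kappa\sqrt{\varepsilon_D}\,\mathcal N+C\|Y_3\|_8\,\mathcal N^{7/8}+C\|Y_2\|_4\,\mathcal N^{3/4}+C\big\|\,\|V_1\|\,\big\|_2\,\mathcal N^{1/2}.$$

The second and third terms carry the positive powers $g^{3/8}$ and $g^{3/4}$, which we have bounded by one.

Fix $\varepsilon_D$ so that $\kappa\sqrt{\varepsilon_D}\le1/8$. In the last three terms the power of $\mathcal N$ is less than one. By Young's inequality their sum is at most $\mathcal N/8+\Xi/2$, where

$$\Xi(t)=C\int w\,\big(Y_3^8+Y_2^4+\|V_1\|^2\big)\,dx .$$

Consequently $H(t)=\int w|h|_2^2\,dx$ satisfies $H'+H/2\le\Xi$, and

$$H(0)\le e^{-t_0/2}H(-t_0)+\int_{-t_0}^0e^{t/2}\,\Xi(t)\,dt .$$

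Since $q=8n$, the bounds (4.4) give $(\mathbb E\,\Xi(t)^n)^{1/n}\le Ce^{-N/(4n)}$. For fixed $N$, $a$ and $L$, the moments of $H(-t_0)$ are finite and independent of $t_0$. Taking $t_0$ large enough, we obtain

$$(\mathbb EH(0)^n)^{1/n}\le Ce^{-N/(4n)} .$$

At time zero,

$$\|h(f_i)\|\le\sqrt N\,|h(f_i)|_2\le C\sqrt{NH(0)} .$$

Expand $\mathcal O(\tilde M+h)-\mathcal O(\tilde M)$ and bound each normalized trace by a product of operator norms. Every term contains at least one factor $h$. Hölder's inequality and (4.4) give

$$\big|\langle\mathcal O\rangle-\mathbb E\,\mathcal O(\tilde M)\big|\le C\sqrt N\,e^{-N/(8n)}\le C'e^{-N/(10n)} . \tag{4.10}$$

### 4.3 The topological expansion

It remains to compare $\mathbb E\,\mathcal O(\tilde M)$ with $\sum_{\gamma<\Gamma}N^{-2\gamma}G_\gamma$. Their difference consists of terms of (2.10), multiplied by $N^{-2\gamma}=\ell^{-2\gamma}(\ell/N)^{2\gamma}$. These terms are of two kinds.

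1. All $|T_i|\le J$ and $\gamma\ge\Gamma$. If $N\ge2n$, then $\ell\le2nJ+n\le N$, so $(\ell/N)^{2\gamma}\le(\ell/N)^{2\Gamma}$. If $N<2n$, then $J=0$, and these finitely many terms contribute at most $CN^{-2\Gamma}$.
2. Some $|T_i|>J$ and $\gamma<\Gamma$. Then $q\ell\ge N$, so $(\ell/N)^{2\gamma}\le(q\ell/N)^{2\Gamma}$.

By (2.14) and (2.15), the difference is at most

$$C\sum_je^{-j}\Big(\frac{q\ell}N\Big)^{2\Gamma}\le C'(2\Gamma)!\,\Big(\frac{4q}N\Big)^{2\Gamma}.$$

The error (4.10) obeys the same bound, because $e^{-x}\le(2\Gamma)!\,x^{-2\Gamma}$ for $x>0$. Together with (2.16) and (3.3), this proves the following result.

**Theorem.** *There is $g_0>0$, depending only on $D$ if $D\le2$ and only on $D$ and $a$ if $D\ge3$, such that the following holds for $0\le g\le g_0$.*

*(i) The smeared master field (3.2) converges in operator norm, and the series (2.10) converge absolutely. For every observable $\mathcal O$ containing $n$ fields, and for all $N,\Gamma\ge1$,*

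$$\Big|\langle\mathcal O\rangle-\sum_{\gamma<\Gamma}N^{-2\gamma}G_\gamma\Big|\le C\,(2\Gamma)!\,\Big(\frac{32n}N\Big)^{2\Gamma}. \tag{4.11}$$

*The constant $C$ is independent of $N$, $\Gamma$, $g$ and $L$, and for $D\le2$ also of $a$. The leading term $G_0$ is obtained from $\mathcal O$ by replacing $M$ by $\Phi$ and each trace by the vacuum expectation value.*

*(ii) Let $D\le2$. At fixed $N$, every limit point of $\langle\mathcal O\rangle$ as $a\to0$ and $L\to\infty$ satisfies (4.11) with the continuum coefficients $G_\gamma^\infty$. With $\Phi$ the master field on $\mathbb R^D$,*

$$\lim_{N\to\infty,\ a\to0,\ L\to\infty}\langle\operatorname{tr}M(f_1)\cdots M(f_n)\rangle=\langle0|\Phi(f_1)\cdots\Phi(f_n)|0\rangle , \tag{4.12}$$

*with no restriction on the relative rates of the three limits.*

Taking $\Gamma$ near $N/(64n)$ in (4.11) shows that the genus expansion determines the correlation functions up to an error exponentially small in $N$.

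At fixed $a$, part (i) also holds for the action of [5] without Wick ordering. One drops the subtractions and admits all pairings. A pair of siblings then contributes the factor $c\le b^2$, where $b=a^{-D/2}$. Thus (2.8) and the rest of the proof are unchanged, and (1.2) holds with the ordinary cube.

To conclude, rainbow contractions in the Boltzmannian Fock space produce all planar diagrams when they are applied to the leaves of the stochastic trees. The resulting operator is built from the free propagator alone, and it is the large $N$ limit of the functional integral. The proof needs a small 't Hooft coupling. It does not cover the continuum limit for $D\ge3$, where (2.6) fails to hold uniformly in $a$ and further counterterms are required.
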